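\documentclass[a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title[]{Local extensions of cycles and Hamiltonicity in locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many sufficient conditions for Hamiltonicity are proved by enlarging a cycle one local step at a time. We ask when this alone yields a Hamilton circle in a locally finite graph. If the steps preserve the cyclic order, then a Hamilton circle exists as soon as some circle contains all ends, and in particular whenever there are finitely many ends. No induced subgraph has to be forbidden. If the steps may change the cyclic order, the conclusion fails, even for one-ended graphs of bounded degree that are claw-free, or locally connected and chordal.
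\end{abstract}

\maketitle

\section{Introduction}

A locally finite connected graph $G$ is \textit{Hamiltonian} if its Freudenthal compactification $|G|$ contains a circle through all vertices. Which finite Hamiltonicity theorems survive under this definition is a recurring question, see \cite{survey, stein}. Heuer \cite{heuer} and, independently, Hamann, Lehner and Pott \cite{HLP} settled it for a theorem of Oberly and Sumner \cite{OS}.

\begin{theorem}\label{OS}\cite{HLP, heuer}
Every locally finite, connected, locally connected, claw-free graph on at least three vertices is Hamiltonian.
\end{theorem}

The finite proof shows that any cycle can absorb any adjacent vertex by a change close to that vertex. Heuer \cite{heuer} suggests that local conditions are the ones most likely to carry over to infinite graphs. However, his proof of Theorem~\ref{OS} depends on the structure of minimal separators in claw-free graphs, and so does his extension of a local degree condition \cite{heuer2}. Beyond claw-free graphs, local changes were used in \cite{AGK1, AGK2} to obtain Hamilton curves in the sense of K\"undgen, Li and Thomassen \cite{KLT}. Unlike circles, these may pass through an end repeatedly.

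In this paper we take the method itself as the hypothesis. Let $C$ be a cycle, $v \notin V(C)$ a vertex with a neighbour on $C$, and $r \geq 1$. An \textit{$r$-extension of $C$ at $v$} is a cycle $C'$ with $V(C) \cup \{v\} \subseteq V(C')$ such that every edge of $E(C) \triangle E(C')$ has both endvertices within distance $r$ of $v$. It is \textit{straight} if the vertices of $C$ at distance more than $r$ from $v$ have the same cyclic order on $C'$ as on $C$, for a suitable orientation of $C'$. We call $G$ \textit{(straightly) locally extendable} if it is connected, contains a cycle, and for some $r$ has a (straight) $r$-extension for all such $C$ and $v$. Finite locally extendable graphs are clearly Hamiltonian. The graphs of Theorem~\ref{OS} are straightly locally extendable, since the path extensions given by \cite[Lemma 4.1]{heuer} are straight $3$-extensions.

Our main result says that for straight extensions only the ends can be an obstacle.

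\begin{theorem}\label{main}
An infinite, locally finite, straightly locally extendable graph is Hamiltonian if and only if some circle contains all its ends.
\end{theorem}

In two cases no assumption on circles is needed.

\begin{theorem}\label{finite}
A locally finite graph $G$ is Hamiltonian if one of the following holds:
\begin{enumerate}[\normalfont(i)]
\item $G$ is straightly locally extendable and has finitely many ends.
\item $G$ is locally extendable and all its ends have degree at most $3$.
\end{enumerate}
\end{theorem}

One might expect every locally extendable graph to be Hamiltonian. This is false, even if we keep either one of the two local hypotheses of Theorem~\ref{OS}.

\begin{theorem}\label{counter}
For every even $m \geq 4$ there are non-Hamiltonian, locally extendable graphs $G_m$ and $H_m$ of bounded degree, each with a single end, which has degree $m$, such that
\begin{enumerate}[\normalfont(i)]
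\item $G_m$ is claw-free, and
\item $H_m$ is locally connected and chordal.
\end{enumerate}
\end{theorem}

So straightness cannot be dropped from Theorem~\ref{main} or Theorem~\ref{finite}~(i), and the bound $3$ in Theorem~\ref{finite}~(ii) is best possible.

These results have two limits. We do not know whether every straightly locally extendable graph with infinitely many ends has a circle through all of them. Thus Theorem~\ref{main} reduces Theorem~\ref{OS} to a statement about ends, but does not contain it. We also do not settle the main conjectures of the area, Bruhn's on $4$-connected planar graphs and Georgakopoulos's on line graphs (see \cite{survey, stein}), whose finite versions are not proved by local extensions.

Section~2 fixes notation. Section~3 collects the tools, among them a lemma which lets us apply local extensions to infinite circles. Theorems~\ref{main} and~\ref{finite} are proved in Section~4, and Theorem~\ref{counter} in Section~5.

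\section{Basic definitions and notation}

Our terminology is that of \cite{book}, whose Chapter~8.5 defines the space $|G|$. From now on $G = (V, E)$ is a simple, infinite, locally finite, connected graph. Cycles are always finite.

For $X \subseteq V$ let $B_r(X)$ be the set of vertices at distance at most $r$ from $X$, including $X$ itself, and let $N(X) = B_1(X) \setminus X$. The cut between $X$ and $V \setminus X$ is denoted by $\delta(X)$. A graph is \textit{claw-free} if it has no induced $K_{1,3}$, \textit{locally connected} if every neighbourhood induces a connected graph, and \textit{chordal} if all its induced cycles are triangles.

The closure of a set $X$ in $|G|$ is $\overline{X}$. A finite set $X \subseteq V$ \textit{separates} $S \subseteq V$ from an end $\omega$ if the component of $G - X$ with $\omega$ in its closure avoids $S$. The \textit{degree} of $\omega$ is the least $d$, possibly infinite, such that every finite set can be separated from $\omega$ by at most $d$ vertices.

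A \textit{circle} is a homeomorphic image of $S^1$ in $|G|$, and a \textit{Hamilton circle} is one that contains $V$. Cycles count as circles. A circle $C$ is the closure of the union of its edges, and each of its vertices is incident with exactly two of them. We write $V(C)$ and $E(C)$ for its vertices and edges, and $N(C)$ for $N(V(C))$.

Let $Y \subseteq V$ be finite with at least three vertices on $C$. Delete from $C$ these vertices and the inner points of the edges incident with them. The components of what remains are the \textit{$Y$-segments} of $C$. There are finitely many of them, and each is a single vertex or an arc between two vertices.

We define (straight) $r$-extensions of a circle $C$ as for cycles, requiring in addition that the new circle contains all ends on $C$. Once $r$ is fixed, a set $S \subseteq V$ is \textit{settled} by $C$ if $B_r(S) \subseteq V(C)$. In this case $S \cap B_r(v) = \emptyset$ for all $v \notin V(C)$. Hence an $r$-extension of $C$ has the same edges at $S$ as $C$, and $S$ stays settled.

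\section{Toolkit}

We start with two known lemmas. The first one implies that a circle meets every finite cut in an even number of edges, and in at least two if it has vertices on both sides.

\begin{lemma}\label{jump}\cite[Lemma 8.5.3]{book}
If $\delta(M)$ is finite, then $\overline{M}$ and $\overline{V \setminus M}$ are disjoint, and every arc in $|G|$ between these two sets contains an edge of $\delta(M)$.
\end{lemma}

In the second one, the degree of an end in $\overline{F}$ is the supremum of the number of edge-disjoint arcs in $\overline{F}$ that end in it. Its parity is that of Bruhn and Stein \cite{BS}, which for finite degrees is the usual one.

\begin{lemma}\label{known}
Let $F$ be a spanning subgraph of $G$.
\begin{enumerate}[\normalfont(i)]
\item $\overline{F}$ is arc-connected if and only if $F$ meets every nonempty finite cut \cite[Lemma 8.5.5]{book}.
\item All vertices and ends have even degree in $\overline{F}$ if and only if $F$ meets every finite cut in an even number of edges \cite[Thm.\ 2.5]{survey}.
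\item $\overline{F}$ is a circle if and only if it is connected and all vertices and ends have degree two in it \cite[Prop.\ 3]{BS}.
\end{enumerate}
\end{lemma}

A sequence $(C_n)$ of circles \textit{converges} if every vertex lies on almost all $C_n$ and every edge lies on almost all or on only finitely many of them. Its \textit{limit} is the spanning subgraph formed by the edges of the first kind. The next lemma is a variant of \cite[Lemma 3.11]{heuer}, with essentially the same proof.

\begin{lemma}\label{limit}
The limit $F$ of a convergent sequence of circles is $2$-regular and meets every nonempty finite cut in a positive even number of edges. Suppose moreover that for every end $\omega$ and every finite $S \subseteq V$ there is a set $M \subseteq V \setminus S$ such that $\omega \in \overline{M}$, the cut $\delta(M)$ is finite and $|\delta(M) \cap E(F)| \leq 2$. Then $\overline{F}$ is a Hamilton circle.
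\end{lemma}

\begin{proof}
Given a nonempty finite cut, almost all circles of the sequence have vertices on both of its sides and agree with $F$ on it. This yields the first statement.

By Lemma~\ref{known}~(i) and~(ii), every end has positive even degree in $\overline{F}$. Suppose three edge-disjoint arcs in $\overline{F}$ end in $\omega$. Let $S$ consist of one vertex from each of them and choose $M$ as in the assumption. By Lemma~\ref{jump} each of the three arcs uses an edge of $\delta(M)$, a contradiction. So every end has degree two in $\overline{F}$, and Lemma~\ref{known}~(iii) applies.
\end{proof}

\begin{lemma}\label{exhaust}
If $G$ is locally extendable, then it has a convergent sequence of cycles.
\end{lemma}

\begin{proof}
Enumerate $V$ and start with any cycle. In each step take an $r$-extension at the first vertex in the neighbourhood of the current cycle. Since $G$ is connected, every vertex is eventually covered. Hence every vertex is eventually settled, and after that its edges do not change.
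\end{proof}

Now we turn to infinite circles. The following compactness statement will be used twice.

\begin{lemma}\label{sep}
Let $A_1, \ldots, A_n$ be disjoint closed subsets of $|G|$ and let $Y \subseteq V$ be finite. Then there is a finite set $Y' \supseteq Y$ such that no component of $G - Y'$ contains vertices of two different sets $A_i$.
\end{lemma}

\begin{proof}
Otherwise let $Y \subseteq Y_1 \subseteq Y_2 \subseteq \ldots$ be finite sets with union $V$. Each $G - Y_k$ has finitely many components. By K\"onig's infinity lemma there are components $K_1 \supseteq K_2 \supseteq \ldots$ of these graphs, each containing vertices of two of the sets. As the sequence is nested, the same two sets $A_i$ and $A_j$ work for all $K_k$. The end determined by the $K_k$ then lies in $A_i \cap A_j$, a contradiction.
\end{proof}

Local extendability is an assumption on finite cycles only. The last lemma of this section shows that it passes to all circles. This allows us to keep every end on our circle throughout the construction.

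\begin{lemma}\label{circles}
Suppose every cycle $D$ of $G$ has a straight $r$-extension at every vertex of $N(D)$. Then every circle $C$ has a straight $r$-extension at every $v \in N(C)$.
\end{lemma}

\begin{proof}
We may assume that $C$ is not a cycle. Take a finite set $Y \supseteq B_{r+1}(v)$ with at least three vertices on $C$, and let $A_1, \ldots, A_n$ be the $Y$-segments of $C$. Choose $Y' \supseteq Y$ as in Lemma~\ref{sep}. Let $U_i$ consist of the vertices of $A_i$ and of all components of $G - Y'$ that contain a vertex of $A_i$. The sets $U_i$ are pairwise disjoint and avoid $Y$.

We show that $G[U_i]$ is connected. Every component of $G[U_i]$ contains a vertex of $A_i$. Its vertex set $M$ is a union of components of $G - Y'$ and a subset of $Y'$, so $\delta(M)$ is finite. If there were a second component, then by Lemma~\ref{jump} the arc $A_i$ would use an edge of $\delta(M)$. But both endvertices of this edge lie in $U_i$, which is impossible.

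So $G[U_i]$ contains a finite path $P_i$ with the same endvertices as $A_i$. Replacing each $A_i$ by $P_i$ turns $C$ into a cycle $D$ with $v \in N(D)$. Let $D'$ be a straight $r$-extension of $D$ at $v$. The path $P_i$ avoids $B_{r+1}(v)$, so its two neighbours on $D$ lie outside $B_r(v)$. Hence $D'$ contains $P_i$ together with these two neighbours as a subpath, and by straightness it traverses this subpath in the same direction as $D$. Moreover, $V(D') \setminus V(D) \subseteq B_r(v) \subseteq Y$, so no new vertex lies on a segment $A_i$. We can therefore replace each $P_i$ in $D'$ by $A_i$ again. The resulting circle is a straight $r$-extension of $C$ at $v$.
\end{proof}

\section{Straight extensions}

Suppose that $G$ is straightly locally extendable with radius $r$. If $T$ is a finite connected vertex set that meets a circle $C$, then by Lemma~\ref{circles} finitely many straight $r$-extensions, all at vertices of $T$, turn $C$ into a circle containing $T$.

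An end will be visited twice in the limit if two distant parts of the circle both grow towards it. We cannot control which part of the circle an extension uses. We can, however, choose the order in which vertices are absorbed. The next lemma first covers a thick layer far out, where only one part of the circle is present, and only then fills the gap behind that layer.

\begin{lemma}\label{stage}
Let $G$ be straightly locally extendable with radius $r$, let $C$ be a circle containing all ends, and let $S$ be a finite set of at least three vertices that is settled by $C$. Then there are a circle $C^*$ containing all ends and a finite set $S^* \supseteq B_1(S)$ settled by $C^*$ such that the following holds:
\begin{enumerate}[\normalfont(i)]
\item $C^*$ has the same edges at $S$ as $C$.
\item Every end lies in the closure of a set $M \subseteq V \setminus S$ such that every edge of $\delta(M)$ has an endvertex in $S^*$ and $|\delta(M) \cap E(C^*)| = 2$.
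\end{enumerate}
\end{lemma}

\begin{proof}
All circles in this proof arise from $C$ by straight $r$-extensions. They contain all ends and have the same edges at $S$, which gives~(i). We orient them so that $S$ always appears in the same cyclic order. On such a circle, the \textit{colour} of a vertex outside $S$ is the last vertex of $S$ before it. Thus the nonempty colour classes are the vertex sets of the $S$-segments.

\setcounter{claim}{0}
\begin{claim}
Let $D$ be one of these circles and $D'$ a straight $r$-extension of $D$ at $v$. Then every vertex of $D$ outside $S \cup B_r(v)$ keeps its colour. If $B_{r+1}(v)$ avoids $S$ and all vertices of $D$ in $B_{r+1}(v)$ have colour $c$, then so do all vertices of $D'$ in $B_{r+1}(v)$.
\end{claim}

The first statement is straightness, since $S$ avoids $B_r(v)$. For the second, let $w$ be a vertex of $D'$ in $B_r(v)$. Follow $D'$ from $w$ to the first vertex $u$ outside $B_r(v)$. Then $u \in B_{r+1}(v) \cap V(D)$, so $u$ has colour $c$ on $D$ and hence on $D'$. The path we followed avoids $S$, so $w$ has colour $c$ too. This proves Claim~1.

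\medskip
By Lemma~\ref{sep} there is a finite set $Y \supseteq S$ such that no component of $G - Y$ contains vertices of $C$ of two colours. Let $L_1, \ldots, L_t$ be the vertex sets of the infinite components of $G - B_{r+1}(Y)$, and put
\[ Z = V \setminus (L_1 \cup \ldots \cup L_t) \qquad \text{and} \qquad S^* = B_r(Z). \]
These two sets are finite and contain $B_1(S)$. Each $L_j$ has an end in its closure, so it contains infinitely many vertices of $C$. Let $K_j$ be the component of $G - Y$ containing $L_j$, and let $c_j$ be the common colour of the vertices of $C$ in $K_j$.

\begin{claim}
There is a circle $C^*$, obtained from $C$ by straight $r$-extensions, which contains $B_{2r}(Z)$ and on which, for every $j$, all vertices in $L_j \setminus S^*$ have colour $c_j$.
\end{claim}

For each $j$ choose a finite connected set $T_j \subseteq L_j$ that contains $L_j \cap B_{2r}(Z)$ and a vertex of $C$. We first cover the sets $T_j$ by extensions at their own vertices. For $v \in L_j$ the ball $B_{r+1}(v)$ avoids $Y$ and so lies in $K_j$. By Claim~1 and induction, all vertices of the current circle in $K_j$ have colour $c_j$ throughout this phase.

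Now the circle contains $B_{2r}(Z) \setminus Z$, and in particular $N(Z)$. As long as some vertex of $Z$ is uncovered, some uncovered vertex of $Z$ is therefore adjacent to the circle. So we can cover $Z$ by extensions at vertices of $Z$. These extensions add vertices and change colours only within $B_r(Z) = S^*$. This proves Claim~2.

\medskip
The set $S^*$ is settled by $C^*$, because $B_r(S^*) = B_{2r}(Z)$. Let $\omega$ be an end, say $\omega \in \overline{L_j}$. Let $M$ consist of the vertices of $C^*$ of colour $c_j$ together with all sets $L_i \setminus S^*$ for which $c_i = c_j$. Then $\omega \in \overline{M}$ and $M \cap S = \emptyset$.

By Claim~2, the vertices of $C^*$ in $M$ are precisely those of colour $c_j$. They form the vertex set of one $S$-segment, so exactly two edges of $C^*$ lie in $\delta(M)$. Again by Claim~2, each set $L_i \setminus S^*$ is contained in $M$ or disjoint from $M$. An edge with no endvertex in $S^*$ lies inside one of these sets, and hence not in $\delta(M)$. This shows~(ii).
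\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A Hamilton circle is closed and hence contains all ends. Conversely, suppose some circle contains all ends, and let $S_0$ consist of three of its vertices. By finitely many extensions we obtain a circle $C_0$ which contains all ends and settles $S_0$. Given $C_n$ and $S_n$, let $C_{n+1}$ and $S_{n+1}$ be provided by Lemma~\ref{stage}.

Since $B_1(S_n) \subseteq S_{n+1}$, the sets $S_n$ exhaust $V$. All circles $C_k$ with $k \geq n$ have the same edges at $S_n$, so the sequence converges. Let $F$ be its limit.

Given an end $\omega$ and a finite set $S$, choose $n$ with $S \subseteq S_n$. Take the set $M$ which Lemma~\ref{stage}~(ii) yields for $\omega$ in the step from $C_n$ to $C_{n+1}$. It avoids $S$. Every edge of $\delta(M)$ is incident with $S_{n+1}$, so this cut is finite and $F$ agrees with $C_{n+1}$ on it. By Lemma~\ref{limit}, $\overline{F}$ is a Hamilton circle.
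\end{proof}

To deduce Theorem~\ref{finite}~(i) we need a circle through finitely many ends. We obtain it by splitting off pairs of edges as in Fleischner's splitting lemma \cite{fleischner}, and we realize each splitting with the help of a ray graph as in \cite{ubiq}.

\begin{lemma}\label{ends}
Suppose $G$ has finitely many ends and a spanning $2$-regular subgraph $F$ that meets every nonempty finite cut in a positive even number of edges. Then some circle contains all ends of $G$.
\end{lemma}

\begin{proof}
Let $\omega_1, \ldots, \omega_t$ be the ends. Choose a finite set $X \neq \emptyset$ such that $G - X$ has exactly $t$ components $K_1, \ldots, K_t$, where $\omega_j \in \overline{K_j}$. Since $F$ meets every nonempty finite cut, all its components are double rays. Let $\mathcal{D}$ be the finite set of those that meet $X$. Define a multigraph $\Gamma$ on $\{\omega_1, \ldots, \omega_t\}$ with one edge, possibly a loop, for each member of $\mathcal{D}$, joining the ends of its two tails.

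Every edge of $F$ leaving $K_j$ lies on a member of $\mathcal{D}$. A member crosses the cut around $K_j$ an odd number of times if and only if exactly one of its tails belongs to $\omega_j$. So all degrees in $\Gamma$ are even.

Moreover, $\Gamma$ is connected. Otherwise let $\Gamma'$ be one of its components. Take the union of the $K_j$ with $\omega_j \in \Gamma'$, add the vertices of the double rays that are edges of $\Gamma'$, and remove the vertices of all other members of $\mathcal{D}$. This changes the union by only finitely many vertices. The resulting set defines a nonempty finite cut without an edge of $F$, a contradiction.

We now change $\mathcal{D}$ step by step. It remains a set of disjoint double rays whose multigraph $\Gamma$ is connected and has positive even degrees. Suppose $\omega_j$ has degree $d \geq 4$ in $\Gamma$. Choose $d$ disjoint tails in $K_j$ that represent its half-edges. Call two of them \textit{adjacent} if there are infinitely many disjoint paths between them which meet none of the other $d - 2$ tails. As all $d$ tails belong to the same end, the pigeonhole principle shows that this defines a connected graph on them.

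The half-edges at $\omega_j$ fall into groups, one for each loop at $\omega_j$ and one for each component of $\Gamma - \omega_j$. Every group has even size. Splitting off two half-edges keeps $\Gamma$ connected unless they form a whole group. The groups of size two are disjoint, while a connected graph on at least four vertices is not a matching. So there are adjacent tails $R$ and $R'$ that do not form a group. In particular, they belong to different members of $\mathcal{D}$.

Only finitely many vertices of $K_j$ lie on members of $\mathcal{D}$ but on none of the $d$ tails. Hence some $R$--$R'$ path in $K_j$ meets $\bigcup \mathcal{D}$ only in its endvertices. We add this path and discard the parts of $R$ and $R'$ beyond it. This merges two double rays into one and performs the splitting in $\Gamma$.

After finitely many steps $\Gamma$ is connected and $2$-regular. Then the closure of $\bigcup \mathcal{D}$ is a circle through all ends.
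\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The finite case is trivial, so let $G$ be infinite. By Lemma~\ref{exhaust} there is a convergent sequence of cycles. Let $F$ be its limit. In case~(i), Lemmas~\ref{limit} and~\ref{ends} yield a circle through all ends, and Theorem~\ref{main} applies.

In case~(ii) we show that $\overline{F}$ itself is a Hamilton circle. Let $\omega$ be an end and $S$ a finite vertex set. Some set $X$ of at most three vertices separates $B_1(S)$ from $\omega$. Let $K$ be the component of $G - X$ with $\omega \in \overline{K}$. Let $M$ consist of $V(K)$ and those vertices of $X$ whose two neighbours in $F$ both lie in $K$. Then $M$ avoids $S$ and $\delta(M)$ is finite. Every edge of $F$ in $\delta(M)$ joins $K$ to a vertex of $X \setminus M$, and each such vertex lies on at most one of these edges. So there are at most three of them, and by parity at most two. Now Lemma~\ref{limit} completes the proof.
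\end{proof}

Theorem~\ref{main} and Theorem~\ref{finite} do not refer to any particular local condition. They can be applied to every finite theorem whose proof produces extensions of the required kind. For the graphs of Theorem~\ref{OS}, the proof of Theorem~\ref{main} shows that claw-freeness, once it has provided the path extensions, is needed only to find one circle through the ends.

\section{Locally extendable graphs without Hamilton circles}

Fix an even integer $m \geq 4$ and write $[m] = \{1, \ldots, m\}$. Both of our graphs consist of $m$ lanes running towards a single end. Vertices of degree two force a Hamilton circle to use all lanes. Edges are forced in the same way in the counterexamples of Lafond and Seamone \cite{LS} to Hendry's conjecture. To make local extensions possible we insert switches, which allow two neighbouring lanes to be exchanged but never allow a spanning subgraph to turn back.

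The edges of a Hamilton circle in an infinite graph form a spanning $2$-regular subgraph without cycles, in which no end contains three disjoint rays. We shall show that no such subgraph exists.

\begin{proof}[Proof of Theorem~\ref{counter}~(i)]
We use two kinds of gadgets. A \textit{hub} consists of a clique $\{s_1, \ldots, s_m\}$ and further vertices $a_j, b_j$ for $j \in [m]$ such that $a_j b_j s_j$ is a triangle. Its \textit{entries} are the $a_j$ and its \textit{exits} are the $b_j$. A \textit{switch} consists of a cycle $f_1 f_2 f_3 f_4$ and vertices $p_1, \ldots, p_4$, where $p_t$ is adjacent to $f_t$ and $f_{t+1}$, with indices modulo $4$. Its entries are $p_1, p_3$ and its exits are $p_2, p_4$.

Take disjoint hubs $A_i$ and switches $W_{i,j}$ for $i \geq 0$ and $j \in [m-1]$, ordered as
\[ A_0, W_{0,1}, \ldots, W_{0,m-1}, A_1, W_{1,1}, \ldots . \]
To \textit{connect} two vertices means to add a new vertex, a \textit{connector}, adjacent to just these two. For every $i \geq 0$ we connect
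\begin{itemize}
\item $b_1$ of $A_i$ to $p_1$ of $W_{i,1}$,
\item $b_{j+1}$ of $A_i$ to $p_3$ of $W_{i,j}$, for $j \in [m-1]$,
\item $p_4$ of $W_{i,j}$ to $p_1$ of $W_{i,j+1}$, for $j \in [m-2]$,
\item $p_2$ of $W_{i,j}$ to $a_j$ of $A_{i+1}$, for $j \in [m-1]$,
\item $p_4$ of $W_{i,m-1}$ to $a_m$ of $A_{i+1}$.
\end{itemize}
This is $G_m$. The connectors match all exits to all entries outside $A_0$, always towards a later gadget. The graph has maximum degree $m + 1$ and a single end, which has degree $m$. Every neighbourhood is covered by two cliques, so $G_m$ is claw-free.

\setcounter{claim}{0}
\begin{claim}
$G_m$ is not Hamiltonian.
\end{claim}

Let $F$ be a spanning $2$-regular subgraph without cycles. It contains both edges at every connector. So every exit, and every entry outside $A_0$, has exactly one edge of $F$ inside its gadget. In a hub other than $A_0$, either $a_j b_j$ lies in $F$ or both $a_j s_j$ and $s_j b_j$ do. In both cases $F$ leads from $a_j$ to $b_j$.

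Inside a switch, $F$ consists of two disjoint paths that pair up $p_1, \ldots, p_4$. A path from $p_1$ to $p_3$ would use $f_2 f_3$ or $f_4 f_1$. It would thus contain both neighbours of $p_2$ or of $p_4$ in the switch, which is impossible. So both paths lead from an entry to an exit. Following $F$ from the exits of $A_0$, we obtain $m \geq 4$ disjoint rays. This proves Claim~1.

\begin{claim}
$G_m$ is locally extendable.
\end{claim}

Let $C$ be a cycle and $v \in N(C)$. For some $i$, the vertex $v$ lies in the set $X$ consisting of $A_i$, $A_{i+1}$, the switches $W_{i,j}$ and the connectors between these gadgets. The diameter of $G_m[X]$ does not depend on $i$. So it suffices to find a cycle with vertex set $V(C) \cup X$ that agrees with $C$ outside $E(G_m[X])$.

The cycle $C$ meets $X$, because the only vertices in $N(X)$ are connectors. Every vertex of $X$ has at most one neighbour outside $X$, so $C$ has an edge in $G_m[X]$. We delete all such edges from $C$, which leaves disjoint paths, and add new edges as follows.

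Let $I$ be the set of all $j$ for which $C$ uses an edge from $a_j \in A_i$ to a connector. These are the edges of $C$ in a cut, so $|I|$ is even. In $A_i$ we take the path $a_j s_j b_j$ for each $j \in I$. We split $[m] \setminus I$ into pairs $\{j, k\}$ and take the path $b_j a_j s_j s_k a_k b_k$ for each pair. We treat $A_{i+1}$ in the same way, with entries and exits interchanged. Next we take both edges at every connector in $X$. In each switch $W_{i,j}$ we take one of the two pairs of paths
\[ p_1 f_1 f_2 p_2, \ \ p_3 f_3 f_4 p_4 \qquad \text{or} \qquad p_1 f_2 f_1 p_4, \ \ p_3 f_4 f_3 p_2 . \]
The result is a $2$-regular graph on $V(C) \cup X$. Each of its cycles contains a new edge, hence a connector in $X$, and so passes through one of the switches $W_{i,j}$.

Choose the pairs of paths so that the number of cycles is minimal. If the two paths in a switch lay on different cycles, then taking the other pair would merge these cycles. So each switch lies on a single cycle. Consecutive switches are joined by a connector, so there is only one cycle. This proves Claim~2 and statement~(i).
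\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}~(ii)]
Take disjoint sets $S_i = \{s_{i,1}, \ldots, s_{i,m}\}$ for $i \geq 0$ and make each $S_i \cup S_{i+1}$ a clique. An \textit{ear} on an edge is a new vertex adjacent to just its two endvertices. We extend $S_i \cup S_{i+1}$ to the $i$-th \textit{block}, depending on the residue $j \in \{0, \ldots, m-1\}$ of $i$ modulo $m$.

If $j = 0$, we put an ear on $s_{i,k} s_{i+1,k}$ for every $k \in [m]$. If $j \geq 1$, we do so for every $k \notin \{j, j+1\}$, and we add four vertices $x, x', y, y'$. They are adjacent to all of $S_i \cup S_{i+1}$, and to each other except that $yy'$ is not an edge. We put ears on the edges
\[ s_{i,j} x, \qquad s_{i,j+1} x', \qquad y s_{i+1,j}, \qquad y' s_{i+1,j+1}. \]
This is $H_m$. It has bounded degree and a single end, which has degree $m$.

The graph is chordal. Indeed, the ears have complete neighbourhoods. After deleting them, the same holds for all vertices $y, y'$, and after deleting those for all vertices $x, x'$. What remains is a chain of cliques without long induced cycles.

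The graph is also locally connected. This is clear at ears. Every other vertex $u$ lies in some $S_i$ or is one of the four extra vertices of the $i$-th block. In both cases a vertex of $S_i \setminus \{u\}$ is adjacent to all other neighbours of $u$ that are not ears. Each ear at $u$ is adjacent to a neighbour of $u$ that is not an ear.

\setcounter{claim}{0}
\begin{claim}
$H_m$ is not Hamiltonian.
\end{claim}

A spanning $2$-regular subgraph $F$ contains both edges at every ear. For $i \geq 1$ this determines both edges of $F$ at every vertex of $S_i$. In a block with $j \geq 1$, each of $x, x', y, y'$ therefore needs exactly one edge of $F$ to another of these four vertices. Since $yy'$ is not an edge, $F$ matches $\{x, x'\}$ to $\{y, y'\}$. So $F$ contains $m \geq 4$ disjoint rays starting in $S_0$. This proves Claim~1.

\begin{claim}
$H_m$ is locally extendable.
\end{claim}

Let $C$ be a cycle and let $v \in N(C)$ lie in the $i$-th block. Let $p$ be the largest multiple of $m$ with $p \leq \max\{0, i-2\}$, and put $q = p + 2m$. Then $i \leq q - 2$. Let $X$ be the union of the blocks $p, \ldots, q$. Its diameter is bounded in terms of $m$.

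By the choice of $p$ and $q$, a neighbour of $v$ on $C$ has all its neighbours in $X$. So $C$ has an edge in $H_m[X]$. We delete all such edges, which leaves disjoint paths. Only vertices of $S_p \cup S_{q+1}$ can be incident in $X$ with the remaining edges.

In the blocks $p+1, \ldots, q-1$ we take both edges at every ear. Wherever the vertices $x, x', y, y'$ are present, we also take $xy, x'y'$ or $xy', x'y$. This gives $m$ disjoint paths from $S_{p+1}$ to $S_q$ that cover these blocks.

Now consider block $p$. Let $d_k \in \{0, 1, 2\}$ be the number of remaining edges of $C$ at $s_{p,k}$. These edges are the edges of $C$ in a cut, so $\sum_k d_k$ is even. As $m$ is even, the number of $k$ with even $d_k$ is even too. If $d_k \leq 1$, we take both edges at the ear on $s_{p,k} s_{p+1,k}$. If $d_k = 2$, we omit this ear, which does not lie on $C$ either. For each $k$ with even $d_k$, exactly one vertex still lacks an edge, namely $s_{p,k}$ if $d_k = 0$ and $s_{p+1,k}$ if $d_k = 2$. We pair these vertices up by edges of the clique $S_p \cup S_{p+1}$. Block $q$ is treated symmetrically.

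We obtain a $2$-regular graph that contains $V(C)$. It also contains $v$, because ears are omitted only in block $q$ and, if $p > 0$, in block $p$. Each of its cycles contains a new edge and hence one of the $m$ paths from $S_{p+1}$ to $S_q$.

Make the choices between $xy, x'y'$ and $xy', x'y$ so that the number of cycles is minimal. As before, the two chosen edges in each block then lie on the same cycle. Hence, for each $k$, the vertices $s_{p+1,k}, \ldots, s_{q,k}$ lie on one cycle. Every residue $j \in [m-1]$ occurs among $p+1, \ldots, q-1$, so the cycles for $j$ and $j+1$ coincide. Thus there is only one cycle, and it is the required extension. This proves Claim~2 and statement~(ii).
\end{proof}

The graphs $G_m$ and $H_m$ contain a double ray and hence a circle through their only end. Theorem~\ref{main} therefore shows that the changes of cyclic order in the above extensions cannot be avoided.

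\begin{corollary}
There are one-ended claw-free graphs of maximum degree $5$ which are locally extendable but not straightly locally extendable.
\end{corollary}

\end{document}
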